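# Spectra of Weight-Tied Neural Networks at Proportional Width and Sample Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random matrices obtained from matrices with i.i.d. entries by finitely many entrywise nonlinearities, transpositions, averages and multiplications by weight matrices. A weight matrix may be reused any number of times, and the nonlinearities need not be centered or continuous. All dimensions, including the number of samples, grow at the same rate. We prove that the entries, the macroscopic singular values and the bulk spectrum of every such matrix have deterministic limits, computed by explicit rules. As a consequence, the Conjugate Kernel of a recurrent network or of a contractive deep equilibrium network, with biases and a Lipschitz activation, has the same limiting spectrum as that of a linear network with tied weights and added noise. We also show that replacing each nonlinearity by a linear map plus Gaussian noise can give a wrong answer once transposed weights appear.

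## 1. Introduction

The subject of this article is the spectrum of the activations of a random neural network that uses the same weights several times.

A recurrent network with $n$ neurons, run on $p$ input sequences, computes the $n\times p$ matrices
$$H_0=0,\qquad H_{t+1}=\varphi\Big(\frac{\sigma}{\sqrt n}WH_t+\frac1{\sqrt d}UX_t+b\mathbf 1^\top\Big).\tag{1.1}$$
Here $X_t\in\mathbb R^{d\times p}$ is the input at time $t$, $W$ and $U$ are weight matrices, $b$ is a bias, and $\varphi$ acts entrywise. When $X_t=X$ for all $t$, this is a weight-tied network, and its fixed point is a deep equilibrium network [BKK]. The Conjugate Kernel $\frac1pH_tH_t^\top$ governs the training of a linear readout. We want its empirical eigenvalue distribution (e.e.d.) when $n,d,p$ are comparable.

For one layer, the limit was found in [PW, LLC, BP]. It coincides with that of a linear model with independent Gaussian noise [Pe], a phenomenon known as Gaussian equivalence. Biases were added in [PS], and several layers were treated in [FW]. The passage from one layer to the next uses that each new weight matrix is independent of the matrix it multiplies. This fails in (1.1), and it fails in backpropagation, where $W^\top$ is applied to a function of $W$. Speicher and Wendel [SW] proved Gaussian equivalence for one centered entrywise function of correlated orthogonally invariant matrices. Related results allow variance profiles [DM] or other structured ensembles [BH].

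Reuse of weights is understood in a different regime. Yang's Tensor Programs [Ya, GY] describe arbitrary computations with reused and transposed weights, but on a bounded number of vectors, hence of samples. The kernels of equilibrium networks have likewise been studied by letting the width go to infinity first [FK, Li]. In the physics literature, linear equivalence for the stationary covariance of a recurrent network was proposed in [SH] and derived by the cavity method in [Cl]. A Gaussian equivalence for recurrent networks with proportionally many sequences is used without proof in [DKRI]. To our knowledge, no theorem covers tied weights, non-centered activations and proportionally many samples together.

We prove such a theorem for a general class of computations. The limit has two parts. Non-centered activations give each neuron its own random mean, which evolves as in a Tensor Program. The fluctuations around these means are free circular operators, with coefficients depending on the means.

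The proof expands every matrix in graph matrices [AMP], in the spirit of traffic probability [Ma]. For iterations on vectors, the Gaussian behavior of tree-shaped graphs is developed in [JP]. We show that a single Hilbert space of graphs describes the means, the entries and the matrix products at the same time.

Section 2 contains the model, the results and an outline of the proof. Section 3 collects preliminary estimates. Section 4 treats polynomial operations, and Section 5 passes to general ones.

## 2. Model and results

### 2.1. Programs

Let $G^1,\dots,G^K$ be independent $N\times N$ matrices with i.i.d. standard Gaussian entries.

- A *weight* is a matrix $W_{ij}=\psi(G^1_{ij},\dots,G^K_{ij})$, with $\psi$ measurable, $\mathbb E\psi=0$ and $\mathbb E\psi^4<\infty$.
- A *bias* is a matrix $Z_{ij}=b(G^1_{ii},\dots,G^K_{ii})$, with $\mathbb Eb^2<\infty$.

Every law is an image of a Gaussian law, so weights and biases need not be Gaussian. Data matrices with i.i.d. entries count as weights.

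A *program* is a finite list of matrices, described independently of $N$. Each is a weight, a bias, or the result of applying one of these operations to earlier matrices:

- **(L)** a linear combination or a transposition;
- **(E)** $Z_{ij}=f(Z^1_{ij},\dots,Z^k_{ij})$ for $i\ne j$ and $Z_{ii}=0$, where $f$ is Borel and $|f(x)|\le C(1+|x|)$;
- **(W)** $WZ/\sqrt N$ or $W^\top Z/\sqrt N$, where $W$ is a weight;
- **(A)** $ZZ'/N$.

Operation (E) covers activations and backpropagation steps $\varphi'(Z_{ij})Z'_{ij}$ with bounded $\varphi'$. Operation (A) covers averages over neurons or samples.

Rectangular matrices are treated as blocks. Sort the indices according to the diagonal of an otherwise unused input, and cut them into groups of prescribed asymptotic proportions. The indicator of a group differs from a bias in $o(N)$ rows, which does not affect Definition 4.4 below. The other inputs are permutation invariant, so the groups may be regarded as deterministic. When neurons, features and samples lie in disjoint groups, the zero diagonal in (E) plays no role.

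### 2.2. The limiting space

A *graph* $\alpha$ is a finite directed multigraph, with loops allowed and edges colored by $\{1,\dots,K\}$. It has a left terminal $\mathsf l$ and a right terminal $\mathsf r$, possibly equal. The other vertices are *internal*, and each is connected to a terminal. Connectivity always ignores directions.

We call $\alpha$ *diagonal* if $\mathsf l=\mathsf r$. Otherwise it is *connected* or *disconnected*, according to whether a path joins the terminals. Exchanging the terminals gives $\alpha^\top$.

Let $\mathcal P$ be the real span of the isomorphism classes of graphs. Let $\langle\alpha,\beta\rangle$ be the number of isomorphisms from $\alpha$ to $\beta$, that is, of bijections of vertices and edges that respect incidence, directions, colors and terminals. The completion is
$$\mathcal H=\mathcal H_{\rm diag}\oplus\mathcal H_{\rm con}\oplus\mathcal H_{\rm dis},\qquad \mathcal H_0:=\mathcal H_{\rm diag}\oplus\mathcal H_{\rm con}.$$

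*Graphs as random variables.* The *primes* of a graph are of two kinds: the components left after deleting the terminals, each taken with all its incident edges, and the single edges having only terminals as endpoints. A prime is a *string* if it meets two distinct terminals, and a *tail* otherwise.

Take independent centered Gaussian variables $\omega_\pi,\omega'_\pi$ for each tail $\pi$, and $g_\pi$ for each string $\pi$, all of variance $|\mathrm{Aut}\,\pi|$. Identify a graph with the Wick product of the variables of its primes, using $\omega$ for tails at $\mathsf l$ and $\omega'$ for tails at $\mathsf r\neq\mathsf l$. If the prime $\pi$ occurs $k_\pi$ times, both squared norms equal $\prod_\pi k_\pi!\,|\mathrm{Aut}\,\pi|^{k_\pi}$. Hence
$$\mathcal H_{\rm diag}=L^2(\omega),\qquad\mathcal H_{\rm dis}=L^2(\omega,\omega'),\qquad \mathcal H_{\rm con}\oplus\mathcal H_{\rm dis}=L^2(\omega,\omega',g).$$
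We write $\zeta\in\mathcal H$ as $(\delta,F)$, with $\delta\in L^2(\omega)$ and $F\in L^2(\omega,\omega',g)$. Its *mean* is $\bar F=\mathbb E[F\mid\omega,\omega']$, and its *bulk* is $z=(\delta,F-\bar F)\in\mathcal H_0$.

*Graphs as operators.* A *block* is a connected graph with no tail and no internal vertex separating the terminals. It is *elementary* if it has no internal vertex. Let $\mathcal B$ be the closed span of the blocks.

For a block $B$, let $B\circ\alpha$ be obtained by gluing the right terminal of $B$ to the left terminal of $\alpha$. Set
$$\ell(B)\alpha=B\circ\alpha,\qquad c(B)=\ell(B)+\ell(B^\top)^*,$$
and extend linearly in $B$. By Section 3.1, $c(\beta)$ is bounded on $\mathcal H_0$ for every $\beta\in\mathcal B$. It is bounded on all of $\mathcal H$ when $\beta$ is in the closed span of the elementary blocks.

Let $\mathcal M$ be the von Neumann algebra on the complexification of $\mathcal H_0$ generated by the $c(\beta)$ and by multiplication by bounded functions of $\omega$. Let $\mathbf 1$ be the one-vertex graph without edges, and put $\tau(x)=\langle x\mathbf 1,\mathbf 1\rangle$. We will see that $\tau$ is a trace and that $\mathcal H_0$ is the real part of $L^2(\mathcal M,\tau)$. Thus every bulk is an operator affiliated with $\mathcal M$.

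**Definition 2.1.** Each matrix of a program is assigned a *symbol* in $\mathcal H$ as follows.

- A weight has symbol $(0,\psi)$, with $\psi$ evaluated at the variables of the $K$ single edges $\mathsf l\to\mathsf r$.
- A bias has symbol $(0,b)$, with $b$ evaluated at the variables of the $K$ loops at $\mathsf l$.
- (L) acts on symbols by the same linear combination or transposition.
- (E) gives $(0,f(F^1,\dots,F^k))$.
- (W) gives $c(\psi)\zeta$ or $c(\psi^\top)\zeta$, respectively.
- (A) gives $\big(0,\ \mathbb E_{\omega''}[\bar F(\omega,\omega'')\bar F'(\omega'',\omega')]\big)$.

We assume that, in each step (E), $f$ is almost surely continuous at $(F^1,\dots,F^k)$.

### 2.3. Results

**Theorem 2.2.** *Let $Z^1,\dots,Z^k$ be matrices of a program, with symbols $(\delta^l,F^l)$ and bulks $z^l$. The following hold in probability as $N\to\infty$.*

1. *The empirical law of $(Z^1_{ij},\dots,Z^k_{ij})$, $i\ne j$, converges to the law of $(F^1,\dots,F^k)$ in the Wasserstein distance $W_2$.*
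2. *For fixed $j$, the $j$-th largest singular value of $Z^l/N$ converges to that of the integral operator on $L^2(\omega)$ with kernel $\bar F^l$.*
3. *Let $Q$ be a self-adjoint noncommutative polynomial in $k$ variables and their adjoints. The e.e.d. of $Q(Z^1/\sqrt N,\dots,Z^k/\sqrt N)$ converges weakly to the distribution of $Q(z^1,\dots,z^k)$ under $\tau$.*

We now apply this to (1.1), for $0\le t<T$ with $T$ fixed. We make the following assumptions.

- The ratios $n/d$ and $n/p$ have positive finite limits, and $\varphi$ is Lipschitz.
- The entries of $W$ are i.i.d. and centered, with variance one and finite fourth moment. The same holds for $U$.
- The entries of $b$ are i.i.d. and square integrable.
- The vectors $((X_t)_{ij})_{t<T}$ are i.i.d. and centered, with finite fourth moments and a covariance $C$ such that $C_{tt}=1$.
- These four families are independent, and their laws do not depend on $n$.

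Define centered Gaussian sequences $(\xi_t)$ and $(\gamma_t)$, independent of each other and of $b_1$, by the following recursion. Put $h_0=0$, $\mu_t=b_1+\xi_t$, $h_{t+1}=\varphi(\mu_t+\gamma_t)$ and $\bar h_t=\mathbb E[h_t\mid\mu]$, and require
$$\mathbb E\xi_t\xi_s=\sigma^2\,\mathbb E\bar h_t\bar h_s,\qquad \mathbb E\gamma_t\gamma_s=C_{ts}+\sigma^2\,\mathbb E(h_t-\bar h_t)(h_s-\bar h_s).\tag{2.1}$$
Set
$$a_t(\mu)=\mathbb E[\varphi'(\mu_t+\gamma_t)\mid\mu],\qquad \rho_t=h_{t+1}-\bar h_{t+1}-a_t\gamma_t,\qquad R_{ts}(\mu)=\mathbb E[\rho_t\rho_s\mid\mu].$$

Let $\mu^{1},\dots,\mu^{n}$ be i.i.d. copies of $\mu$, independent of everything else, and let $A_t=\mathrm{diag}(a_t(\mu^{i}))$. Given all of these variables, let the vectors $((\Xi_t)_{ij})_t$ be independent centered Gaussians with covariance $R(\mu^{i})$. Consider the linear network
$$L_0=0,\qquad L_{t+1}=A_t\Big(\frac{\sigma}{\sqrt n}WL_t+\frac1{\sqrt d}UX_t\Big)+\Xi_t .$$

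**Theorem 2.3.** *The e.e.d. of any self-adjoint polynomial in the matrices $\frac1pH_tH_s^\top$, $t,s\le T$, converges in probability to a deterministic law. The same polynomial in the matrices $\frac1pL_tL_s^\top$ has the same limit.*

**Theorem 2.4.** *Suppose that $X_t=X$ for all $t$ and that $2|\sigma|\,\mathrm{Lip}(\varphi)<1$. With probability tending to one, (1.1) has a unique fixed point $H$. The limits $s^2=\lim\mathbb E\xi_t^2$ and $v=\lim\mathbb E\gamma_t^2$ exist.*

*Let $\mathcal N$ be a standard Gaussian variable. Let $\mu^i$ be i.i.d. copies of $b_1+s\mathcal N$, and define diagonal matrices by*
$$A_{ii}=\mathbb E_{\mathcal N}\,\varphi'(\mu^i+\sqrt v\,\mathcal N),\qquad R_{ii}=\mathrm{Var}_{\mathcal N}\,\varphi(\mu^i+\sqrt v\,\mathcal N)-vA_{ii}^2 .$$
*Then $\frac1pHH^\top$ has a deterministic limiting e.e.d. in probability. It equals that of $\frac1pLL^\top$, where*
$$L=\Big(I-\frac\sigma{\sqrt n}AW\Big)^{-1}\Big(\frac1{\sqrt d}AUX+R^{1/2}\,\Xi\Big),$$
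*$\Xi$ has i.i.d. standard Gaussian entries, and $(\mu^i),\Xi,W,U,X$ are independent.*

For odd $\varphi$ and $b=0$, the matrices $A$ and $R$ are scalar. For ReLU they vary from neuron to neuron, even when $b=0$, provided $\sigma\neq0$.

**Remark 2.5.** In a general program one cannot simply replace each nonlinearity by a linear map plus Gaussian noise. Let $W,G$ be independent standard Gaussian matrices, and let
$$Z=\sin\big(W^\top W\,\mathrm{sign}(G)/N\big),$$
with zero diagonal. By Definition 2.1, the argument of the sine has limiting entries $\mathcal N+\varepsilon$, where $\varepsilon$ is an independent sign. The limiting e.e.d. of $ZZ^\top/N$ therefore has mean $\frac12(1-e^{-2}\cos2)$. The Gaussian equivalent of $\mathrm{sign}(G)$ is a standard Gaussian matrix, and substituting it gives $\frac12(1-e^{-4})$ instead. The term $\ell(\cdot)^*$ in (W) brings back the non-Gaussian entries of an earlier matrix.

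**Remark 2.6.** Our results concern programs of fixed length and their contractive limits. They do not locate outliers of order one of $Z/\sqrt N$. Products of two computed matrices at scale $1/\sqrt N$ are allowed in the polynomial $Q$, but not inside the program.

The proof has three steps.

*Graph matrices.* To each graph we attach a random matrix. We show that entrywise products of these matrices follow the product in $L^2(\omega,\omega',g)$, while matrix products follow the operators $c(B)$. Both rules come from one count of overlapping vertices.

*Approximation.* We show that every matrix of a program is close, in Frobenius norm, to the graph expansion given by its symbol. Each of the four operations is continuous in this norm, so polynomial approximation is enough.

*Spectrum.* The mean contributes a matrix that is approximately of finite rank. The bulk is approximated by bounded operators, to which the moment method applies.

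## 3. Preliminary steps

We write $\|Z\|^2=N^{-2}\sum_{ij}Z_{ij}^2$, $\mathrm{tr}=N^{-1}\mathrm{Tr}$ and $\|Y\|_q=(\mathrm{tr}|Y|^q)^{1/q}$. Thus $\|Z\|=\|Z/\sqrt N\|_2$. We use Wick's product formula and Gaussian hypercontractivity as in [Ja].

### 3.1. The algebra $\mathcal M$

Let $B,B'$ be blocks. We claim that
$$\langle B\circ\alpha,B'\circ\alpha'\rangle=\langle B,B'\rangle\langle\alpha,\alpha'\rangle\tag{3.1}$$
if $\alpha,\alpha'\in\mathcal H_0$, and also for arbitrary graphs $\alpha,\alpha'$ if $B,B'$ are elementary.

In the first case the glued vertex is the first vertex separating $\mathsf l$ from $\mathsf r$, or it is $\mathsf r$ if there is none. In the second case it is the only neighbor of $\mathsf l$. After this vertex is deleted, the rest of $B$ is the component of $\mathsf l$. Every isomorphism therefore splits into the two factors, which proves (3.1). In particular, $\|c(\beta)\|\le2\|\beta\|$ in both situations.

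Graphs in the range of $\ell(\beta)$ have no tail at $\mathsf l$. Hence, on $\mathcal H_0$ and for $h\in L^\infty(\omega)$,
$$\ell(\beta)^*\,h\,\ell(\beta')=\langle\beta,\beta'\rangle\,\mathbb E[h]\cdot\mathrm{Id},\qquad \ell(\beta)^*h\mathbf 1=0.\tag{3.2}$$
These are the relations of the Fock model of a free product [VDN, Sh]. They imply that the $c(\beta)$ span a semicircular system free from $L^\infty(\omega)$, and that $\tau$ is a trace. They also give the following fact, which we use in Section 5.2.

> **(F)** The joint $*$-distribution of elements $c(\beta_i)$ and $h_j\in L^\infty(\omega)$ depends only on the law of $(h_j)$ and on the numbers $\langle\beta_i,\beta_{i'}\rangle$ and $\langle\beta_i,\beta_{i'}^\top\rangle$.

Let $\mathcal A$ be the real algebra generated by the $c(B)$, for blocks $B$, and by the bounded continuous functions of finitely many $\omega_\pi$. Then $\mathcal A\mathbf 1$ is dense in $\mathcal H_0$. Indeed, a connected graph is a chain of blocks with tails at the junctions. It can be written $h(\omega)\cdot(B\circ\alpha)$, where $h$ is a polynomial and $\alpha$ has one block fewer. Since $c(B)\alpha-B\circ\alpha$ involves only shorter chains, density follows by induction on the number of blocks. Thus $\mathbf 1$ is a cyclic trace vector, and the complexification of $\mathcal H_0$ is $L^2(\mathcal M,\tau)$.

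### 3.2. Graph matrices

For a graph $\alpha$ with $v$ vertices, set
$$S_\alpha(i,j)=\sum_{\substack{\phi:V(\alpha)\to[N]\text{ injective}\\ \phi(\mathsf l)=i,\ \phi(\mathsf r)=j}}\ :\!\prod_{e=(x,y)}G^{\mathrm{color}(e)}_{\phi(x)\phi(y)}\!:\,,\qquad M_\alpha=N^{-(v-2)/2}S_\alpha .$$
The colons denote the Wick product. We extend $M$ linearly to $\mathcal P$. Note that $M_{\mathbf 1}=\sqrt N\,I$ and $M_{\alpha^\top}=M_\alpha^\top$. We also use $S_\alpha$ when some internal vertices are not connected to a terminal.

**Lemma 3.1.** *Suppose that $\alpha$ has $v$ vertices, $\iota$ isolated internal vertices, and $\iota'$ isolated vertices in all. Then*
$$\mathbb E\sum_{ij}S_\alpha(i,j)^2\le CN^{v+\iota},\qquad\mathbb E\Big(\sum_{ij}S_\alpha(i,j)\Big)^2\le CN^{v+\iota'}.$$

*Proof.* Two Wick monomials are orthogonal unless they contain the same variables. There are at most $N^v$ choices for the first labeling. Given it, there are boundedly many choices for the second labeling on the non-isolated vertices. In the first sum, the two labelings also agree on the terminals. ∎

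The next estimate uses the separator argument of [AMP].

**Lemma 3.2.** *If $\alpha$ is diagonal or connected, then $\mathbb E\|M_\alpha/\sqrt N\|_{2q}^{2q}=O(1)$ for every integer $q\ge1$.*

*Proof.* For diagonal $\alpha$, apply Lemma 3.1 and hypercontractivity to the diagonal entries.

For connected $\alpha$, expand $\mathrm{Tr}(M_\alpha M_\alpha^\top)^q$ over labelings of $2q$ consecutive copies of $\alpha$ and $\alpha^\top$. Add one dummy copy before the first and one after the last, each containing only the label at which the trace starts. In a term with nonzero expectation, every edge of every copy occurs in another copy. So every label occurs in at least two copies.

In each true copy, follow a path from the left terminal to the right one. Its first label occurs in an earlier copy, and its last label occurs in a later copy. Each of its edges has both labels in an earlier copy or both in a later one. Hence some label on the path occurs both earlier and later.

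If $\nu$ labels are used, counting occurrences gives $2qv+2\ge2\nu+2q$. Thus $\nu\le q(v-1)+1$, while the normalization is $N^{-1-q(v-1)}$. ∎

### 3.3. Stability of the spectrum

**Lemma 3.3.** *Fix $Q$ and $\Lambda$. Suppose that $\|Y^l\|_2\le\Lambda$ for each $l$. Suppose also that each $\tilde Y^l-Y^l$ is the sum of a matrix of rank at most $\epsilon N$ and a matrix of $\|\cdot\|_2$-norm at most $\epsilon$. Then the Lévy distance between the e.e.d. of $Q(Y)$ and that of $Q(\tilde Y)$ tends to $0$ as $\epsilon\to0$, uniformly in $N$. The same holds in $L^2(\mathcal M,\tau)$.*

*Proof.* Truncate singular values. Outside rank $2\epsilon N$, the difference $\tilde Y^l-Y^l$ has operator norm at most $\sqrt\epsilon$. Outside rank $\Lambda^2N/D^2$, the matrix $Y^l$ has operator norm at most $D$.

So outside rank $C(\epsilon+\Lambda^2/D^2)N$, the difference $Q(\tilde Y)-Q(Y)$ has norm at most $CD^{\deg Q}\sqrt\epsilon$. Choose $D=\epsilon^{-1/(4\deg Q)}$ and use the min-max principle. In $\mathcal M$, the normalized rank is replaced by the trace of the support projection. ∎

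## 4. The case of polynomial operations

We write $Z\approx Z'$ when $\mathbb E\|Z-Z'\|^2\to0$.

A product of two graph matrices is a finite sum over *patterns*. A pattern records which vertices of the two graphs receive equal labels, and which pairs of coinciding edges are contracted in Wick's formula. Contracted edges are deleted. Each pattern contributes a multiple of $S_\gamma$, where $\gamma$ is the resulting graph.

Call a vertex *dead* if it is internal and isolated in $\gamma$. Both endpoints of a contracted edge are shared by the two graphs. Therefore dead vertices are shared, and so are all their original neighbors.

### 4.1. Entrywise products

**Proposition 4.1.** *If $\alpha$ and $\beta$ are not diagonal, the entrywise product of $M_\alpha$ and $M_\beta$ is $\approx M_{\alpha\beta}$, where $\alpha\beta$ is the product in $L^2(\omega,\omega',g)$.*

*Proof.* Consider a pattern with $s$ shared internal vertices, of which $\iota\le s$ are dead. Then $\gamma$ has $v_\alpha+v_\beta-2-s$ vertices, and the prefactor is $N^{-(v_\alpha+v_\beta-4)/2}$. By Lemma 3.1, this term has expected squared norm $O(N^{\iota-s})$.

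Only the patterns with $\iota=s$ survive. Summing over the dead labels gives a factor $N^s(1+O(1/N))$. The term is then $\approx M_{\gamma'}$, where $\gamma'$ is $\gamma$ without its dead vertices.

When $\iota=s$, every neighbor of a dead vertex is dead or is a terminal. Hence the dead vertices fill whole primes in both graphs. The surviving patterns are exactly the partial matchings of the primes of $\alpha$ with those of $\beta$, together with an isomorphism for each matched pair. This is Wick's formula for $\alpha\beta$. ∎

### 4.2. Matrix products

**Proposition 4.2.** *Let $\beta$ be any graph. If $\alpha$ is diagonal, then $M_\alpha M_\beta/\sqrt N\approx M_{\alpha(\omega)\beta}$. If $B$ is a block, then $M_BM_\beta/\sqrt N\approx M_{c(B)\beta}$, where the adjoint in $c(B)$ is taken on $\mathcal P$.*

*Proof.* Denote the first factor by $\alpha$ in both cases. Let $k$ be the vertex obtained by gluing its right terminal to the left terminal of $\beta$. Consider a pattern with $s$ further shared vertices and $\iota$ dead vertices.

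Now $\gamma$ has $v_\alpha+v_\beta-1-s$ vertices, and the prefactor is $N^{-(v_\alpha+v_\beta-3)/2}$. The expected squared norm is again $O(N^{\iota-s})$.

The $s+1$ shared vertices cannot all be dead. If they were, connectivity of $\alpha$ would force its left terminal to be dead. So $\iota\le s$, and a surviving pattern has exactly one shared vertex $x$ that is not dead. Let $D$ be the set of dead vertices. In both graphs, every edge meeting $D$ is contracted and has its endpoints in $D\cup\{x\}$. As before, the pattern contributes $\approx M_{\gamma'}$.

*Suppose that $\alpha$ is diagonal.* Then $k$ is a terminal, so $x=k$. The set $D$ fills whole tails of $\alpha$ and whole left tails of $\beta$. The only other edges that can be contracted are loops at $k$. We obtain Wick's formula for multiplication by $\alpha(\omega)$.

*Suppose that $\alpha=B$ and $x=k$.* The graph $B-k$ is connected and contains $\mathsf l$, so $D$ is empty. There is no loop at $k$ in $B$, so nothing is contracted. The term is $B\circ\beta$.

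*Suppose that $\alpha=B$ and $x\ne k$.* Then $k\in D$, and the whole component of $k$ in $B-x$ is dead. No internal vertex separates the terminals of $B$, so $x=\mathsf l$. Since $B-\mathsf l$ is connected, all of it is dead, and every edge of $B$ is contracted.

The pattern therefore exhibits $\beta$ as $B^\top\circ\beta'$, and it leaves the graph $\beta'$. The inner product of the sum of these terms with a graph $\beta''$ counts the isomorphisms from $B^\top\circ\beta''$ to $\beta$. The sum is thus $\ell(B^\top)^*\beta$. ∎

### 4.3. Limits of entries and traces

For a tail $\pi$, viewed as a diagonal graph, put $u_{i,\pi}=M_\pi(i,i)/\sqrt N$. Let $u_i=(u_{i,\pi})_\pi$.

**Lemma 4.3.** *The following hold, with all limits in probability.*

1. *For $q_1,\dots,q_k\in\mathcal P$ without diagonal part, the empirical law of the off-diagonal entries of $(M_{q_1},\dots,M_{q_k})$ converges in $W_2$ to the law of $(q_1,\dots,q_k)$.*
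2. *The empirical law of finitely many coordinates of the $u_i$ converges, with all moments, to that of the corresponding coordinates of $\omega$. For polynomials $\delta,\delta'$,*
$$M_{(\delta,0)}\approx\sqrt N\,\mathrm{diag}(\delta(u_i)),\qquad M_{(0,\,\delta(\omega)\delta'(\omega'))}\approx\big(\delta(u_i)\delta'(u_j)\big)_{ij}.$$
3. *For all $q\in\mathcal P$, $\|M_q\|\to\|q\|$.*

*Proof.* Off-diagonal entries are identically distributed polynomials of bounded degree in Gaussian variables. By hypercontractivity, the errors in Proposition 4.1 therefore tend to zero entrywise in every $L^r$, and the proposition can be iterated. It shows that $M_q(i,j)$ is asymptotically the polynomial $q$ evaluated at the $(i,j)$ entries of the matrices of the single primes.

A non-diagonal graph with an edge has at most one isolated vertex. By Lemma 3.1, the average of the entries of its matrix has second moment $O(1/N)$. So all empirical moments of the single primes converge to Gaussian moments. These determine the limit, and the first claim follows.

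Next apply Proposition 4.2 to a diagonal graph $\delta$ and the edgeless graph with two terminals. It shows that $M_{(\delta,0)}(i,i)/\sqrt N-M_{(0,\delta(\omega))}(i,j)\to0$ in $L^2$ for $i\neq j$, hence in every $L^r$. Together with the previous paragraph and transposition, this gives the second claim. The third follows from the first two. ∎

**Definition 4.4.** A sequence of random matrices $Z$ is *represented* by $\zeta\in\mathcal H$, written $Z\rightsquigarrow\zeta$, if $\|Z-M_q\|\to\|\zeta-q\|$ in probability for every $q\in\mathcal P$.

By Lemma 4.3, $M_q\rightsquigarrow q$. The triangle inequality gives the following approximation principle.

> **(P)** Suppose that $Z^\epsilon\rightsquigarrow\zeta^\epsilon$ and that $\zeta^\epsilon\to\zeta$ as $\epsilon\to0$. If $\lim_{\epsilon\to0}\limsup_N\mathbb P(\|Z-Z^\epsilon\|>\eta)=0$ for every $\eta>0$, then $Z\rightsquigarrow\zeta$.

In particular, $\rightsquigarrow$ respects linear combinations, transposition and inner products.

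Fix an expression of $x\in\mathcal A$ in the generators. Let $Y(x)$ be the matrix obtained by replacing $c(B)$ with $M_B/\sqrt N$, and $h$ with $\mathrm{diag}(h(u_i))$.

**Lemma 4.5.** *We have $\sqrt N\,Y(x)\rightsquigarrow x\mathbf 1$. In particular, $\mathrm{tr}\,Y(x)\to\tau(x)$ in probability.*

*Proof.* It suffices to treat a word $x=x_1\cdots x_k$. First allow the functions $h$ to be polynomials instead of bounded functions. We show by induction on $k$ that $\sqrt N\,Y(x)\approx M_{x\mathbf 1}$.

Let $x'=x_2\cdots x_k$ and $E=Y(x')-M_{x'\mathbf 1}/\sqrt N$. By induction, $\mathbb E\|E\|_2^2\to0$. By Lemma 3.2 and Hölder's inequality, $\mathbb E\|E\|_8^8=O(1)$. Interpolation gives $\mathbb E\|E\|_4^4\to0$, so $\mathbb E\|Y(x_1)E\|_2^2\to0$. Proposition 4.2 and Lemma 4.3(2) complete the induction.

For bounded continuous $h$, choose polynomial approximations in $L^{2k}(\omega)$. By Lemma 4.3(2), the corresponding diagonal matrices are close in $\|\cdot\|_{2k}$. Apply Hölder's inequality, both for matrices and in $\mathcal M$, and then (P). Finally, $\mathrm{tr}\,Y(x)$ is the inner product of $\sqrt N\,Y(x)$ with $M_{\mathbf 1}$. ∎

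## 5. Proof of the main results for general activation functions

### 5.1. Proof of Theorem 2.2

We first note that assertion (1) holds for any represented matrices. Indeed, the $W_2$ distance between two empirical laws of entries is controlled by $\|\cdot\|$, so Lemma 4.3(1) extends by approximation.

We now show by induction that every matrix of the program is represented by its symbol.

*Weights, biases and (L).* For polynomial $\psi$ or $b$, the off-diagonal entries are exactly those of a combination of graph matrices, and the diagonal is negligible. The general case follows from $L^2$ approximation, the law of large numbers and (P). Operation (L) was covered after Definition 4.4.

*Operation (E).* Let $q=(q_0,q_1)\in\mathcal P$, with $q_0$ its diagonal part. The empirical law of $(Z^1_{ij},\dots,Z^k_{ij},M_{q_1}(i,j))$ converges in $W_2$. The function $(x,y)\mapsto(f(x)-y)^2$ has quadratic growth and is almost surely continuous under the limit law. Hence
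$$\|Z-M_q\|^2\to\mathbb E\big(f(F^1,\dots,F^k)-q_1\big)^2+\|q_0\|^2,$$
which is Definition 4.4.

*Operation (W).* We use the following theorem of [YBK]. An $N\times N$ matrix with i.i.d. centered entries of variance $\varsigma^2$ and finite fourth moment has operator norm $(2\varsigma+o(1))\sqrt N$ in probability.

Let $\psi_\epsilon$ be a centered polynomial with $\|\psi-\psi_\epsilon\|\le\epsilon$. It is a combination of elementary blocks. The diagonal of $\psi_\epsilon(G)$ has operator norm $o(\sqrt N)$. For $Z\rightsquigarrow\zeta$ and $q\in\mathcal P$, we therefore have
$$\Big\|\frac{WZ}{\sqrt N}-\frac{M_{\psi_\epsilon}M_q}{\sqrt N}\Big\|\le2\|\psi\|\,\|\zeta-q\|+2\epsilon\|q\|+o_{\mathbb P}(1).$$
By Proposition 4.2, the second matrix is represented by $c(\psi_\epsilon)q$. This tends to $c(\psi)\zeta$ as $\epsilon\to0$ and $q\to\zeta$, so (P) applies. The argument for $W^\top$ is the same.

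*Operation (A).* Since $\|ZZ'/N\|\le\|Z\|\,\|Z'\|$, it suffices by (P) to treat two graphs. If $\alpha$ is diagonal or connected, Lemma 3.2 gives
$$\|M_\alpha/N\|_{\rm op}\le N^{-1/4}\|M_\alpha/\sqrt N\|_4\to0.\tag{5.1}$$
The product is then negligible. If both graphs are disconnected, Lemma 4.3(2) replaces their matrices by rank one matrices. The rule then follows from $N^{-1}\sum_i\delta(u_i)\delta'(u_i)\to\mathbb E\delta\delta'$. This completes the induction and proves (1).

*Proof of (2).* Choose $q\in\mathcal P$ within $\epsilon$ of the symbol. We have $\|Z/N\|_{\rm op}\le\|Z\|$ for every matrix $Z$. By (5.1) and Lemma 4.3(2), $Z^l/N$ is therefore within $\epsilon+o_{\mathbb P}(1)$, in operator norm, of a finite sum
$$N^{-1}\sum_m\big(\delta_m(u_i)\delta'_m(u_j)\big)_{ij},$$
where $\sum_m\delta_m(\omega)\delta_m'(\omega')$ is the mean of $q$. The singular values of this sum are continuous functions of two Gram matrices, and these converge. Let $\epsilon\to0$ and use Weyl's inequality.

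*Proof of (3).* Choose $x^l\in\mathcal A$ with $\|x^l\mathbf 1-z^l\|\le\epsilon$, and approximate $\bar F^l$ within $\epsilon$ by a polynomial. By Lemmas 4.3(2) and 4.5, $Z^l/\sqrt N-Y(x^l)$ is a matrix of bounded rank plus a matrix of $\|\cdot\|_2$-norm at most $2\epsilon+o_{\mathbb P}(1)$.

By Lemma 4.5, all moments of $Q(Y(x^1),\dots,Y(x^k))$ converge to those of the bounded operator $Q(x^1,\dots,x^k)$. Its e.e.d. therefore converges. Apply Lemma 3.3 on both sides and let $\epsilon\to0$. ∎

The proofs of (1)–(3) used only that the matrices are represented. So these conclusions also hold for limits obtained through (P).

### 5.2. Proof of Theorems 2.3 and 2.4

*Proof of Theorem 2.3.* We first take $n=d=p=N$. Realize $W$, $U$, $(X_t)$ and $b$ on disjoint sets of colors, with symbols $w$, $u$, $(x_t)$ and $b(\omega)$. All symbols below have zero diagonal part. The true diagonal entries of $H_t$ are therefore negligible in $\|\cdot\|$, and the convention in (E) is harmless.

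Call a graph *forward* if, apart from loops, no edge enters $\mathsf l$ and no edge leaves $\mathsf r$. This is a property of its primes. It is preserved by (E), by $\ell(w)$ and by $\ell(u)$. The operators $\ell(w^\top)^*$ and $\ell(u^\top)^*$ vanish on forward graphs.

By induction, the symbol $h_t$ of $H_t$ is thus supported on forward graphs without right tails. The argument of $\varphi$ has symbol $b+\xi_t+\gamma_t$, where
$$\xi_t=\sigma\ell(w)\bar h_t,\qquad\gamma_t=\sigma\ell(w)(h_t-\bar h_t)+\ell(u)x_t .$$

Every graph in $\xi_t$ is a single tail with an internal vertex. Every graph in $\gamma_t$ is a single string with an internal vertex. So $(\xi_t)$ and $(\gamma_t)$ are independent Gaussian sequences, independent of $b$. By (3.1), their covariances are given by (2.1).

Let $(\beta_k)$ be an orthonormal basis of the Wiener chaoses of order at least two generated by $(\gamma_t)$. Their graphs consist of at least two strings and no tail, so $\beta_k\in\mathcal B$. By Gaussian integration by parts, $a_t\gamma_t$ is the projection of $h_{t+1}$ on the first chaos, given $\mu$. Hence
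$$\rho_t=\sum_k\rho_{t,k}(\mu)\beta_k,\qquad R_{ts}=\sum_k\rho_{t,k}\rho_{s,k}.$$
The functions $a_t$ and $\rho_{t,k}$ are bounded and continuous, because $\varphi$ is Lipschitz and $\mathbb E\gamma_t^2\ge1$. The bulks $z_t=h_t-\bar h_t$ therefore satisfy, in $L^2(\mathcal M,\tau)$,
$$z_{t+1}=a_t(\mu)\big(\sigma c(w)z_t+c(u)c(x_t)\big)+\sum_k\rho_{t,k}(\mu)\,c(\beta_k).\tag{5.2}$$

The $\beta_k$ are orthogonal to $w,u,x_t$, since their graphs have internal vertices. All these elements are supported on forward blocks, so they are orthogonal to all of their transposes. By (F), the joint distribution is unchanged if we replace the $\beta_k$ by the symbols of new independent standard Gaussian matrices $\Xi^k$. It is also unchanged if we replace $\mu$ by a function of new loop variables with the same law.

Realize the noise of the linear network as
$$(\Xi_t)_{ij}=\sum_k\rho_{t,k}(\mu^i)\,\Xi^k_{ij},$$
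which has the required conditional covariance. Truncate this series at $k\le k_0$. The linear network then becomes a program whose bulks have the same joint distribution as the solution of (5.2) truncated at $k_0$.

As $k_0\to\infty$, the truncation errors vanish in $L^2(\mathcal M,\tau)$. They also vanish in $\|\cdot\|$, in the sense of (P), because $\|W\|_{\rm op}=O_{\mathbb P}(\sqrt n)$. Theorem 2.2 and Lemma 3.3 show that the two networks have the same limiting spectra.

For general $n,d,p$, put $N=n+d+p$ and use three disjoint groups of indices. Each symbol acquires indicator factors at its terminals, which are independent of the other variables there. At a glued vertex, the indicator multiplies the variance by $\lim n/N$ or $\lim d/N$. This cancels the change of normalization from $\sqrt N$ to $\sqrt n$ or $\sqrt d$. So (2.1) is unchanged, and the same indicators appear in (5.2) and in the linear network. The argument then applies as before. ∎

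*Proof of Theorem 2.4.* By [YBK], the map in (1.1) is a contraction for $\|\cdot\|$ with probability tending to one, with a constant bounded away from $1$. Hence $H_t\to H$ geometrically, uniformly in $n$.

By (3.1), the symbols satisfy
$$\|h_{t+1}-h_t\|\le|\sigma|\,\mathrm{Lip}(\varphi)\,\|h_t-h_{t-1}\|\qquad(t\ge1).$$
So $h_t$, $\xi_t$ and $\gamma_t$ converge in $\mathcal H$. The limits $\xi,\gamma$ are independent Gaussian variables, with variances $s^2$ and $v$. By (P), $H$ is represented by $\varphi(\mu+\gamma)$, where $\mu=b+\xi$.

The derivation of (5.2) applies to this limit. Since $\|\sigma a\,c(w)\|\le2|\sigma|\,\mathrm{Lip}(\varphi)<1$, the bulk of $H$ is
$$z=\big(1-\sigma a(\mu)c(w)\big)^{-1}\Big(a(\mu)c(u)c(x)+\sum_k\rho_k(\mu)c(\beta_k)\Big).$$
Truncate the sum over $k$ and the Neumann series of the inverse, and do the same in $L$. The truncated versions have the same limiting distribution by (F) and Theorem 2.2. The truncation errors vanish as in the previous proof, and Lemma 3.3 concludes. ∎
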